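\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ld}{\lambda_{det}}

\begin{document}
\title{The critical density for detection\\ of a slow target among moving particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Particles start from a Poisson point process of intensity $\lambda$ on $\Z^d$ and perform independent continuous-time simple random walks. A target that knows their trajectories and has speed at most $S$ tries to avoid them forever. Sidoravicius and Stauffer proved that the critical intensity $\ld(S)$ is positive for all $S>0$ and $d\ge2$. We determine how it decays as $S\downarrow0$. For $d\ge3$ it is of order $S$. For $d=2$ it is polynomially smaller: $\ld(S)=S^{7/2-\sqrt6+o(1)}$.
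\newline\newline
\emph{Keywords and phrases.} Target detection, Poisson point process, oriented percolation, covered discs, second moment method.
\newline
MSC 2020 \emph{subject classifications.} Primary 60K35; Secondary 60G50, 82C43.
\end{abstract}

\section{Introduction}

Let $d\ge2$. Place a Poisson number of \emph{particles}, with mean $\lambda$, at each site of $\Z^d$, and let them move as independent simple random walks with jump rate $1$. A \emph{target} starts at the origin and follows a right-continuous trajectory $g$ with isolated nearest-neighbor jumps. The trajectory may depend on the entire evolution of the particles. Following Sidoravicius and Stauffer~\cite{SS}, let $\mathcal P_S$ be the set of trajectories with
$$\|g(t+\xi)-g(t)\|\le \xi S\vee1\qquad\text{for all }t\ge0,\ \xi>0,$$
where $\|\cdot\|$ is the Euclidean norm. The target is \emph{detected} when it meets a particle, either at a site or by exchanging positions with it across an edge. Define
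$$\ld(S)=\inf\{\lambda\ge0\colon\text{almost surely every }g\in\mathcal P_S\text{ is detected}\}.$$

The main theorem of~\cite{SS} states that $\ld(S)>0$ for every $S>0$. It gives no rate. Since $\ld$ is nondecreasing, that theorem is a statement about small speeds, and we find the behavior of $\ld$ there in every dimension. Put
$$\gamma=\tfrac72-\sqrt6=1.0505\ldots$$

\begin{theorem}\label{thm:main}
If $d=2$, then
$$\ld(S)=S^{\gamma+o(1)}\qquad\text{as }S\downarrow0.$$
If $d\ge3$, there are constants $c,C\in(0,\infty)$, depending only on $d$, such that
$$cS\le\ld(S)\le CS\qquad\text{for all }S\in(0,1].$$
\end{theorem}

The planar exponent has the following origin. Let $n=1/S$. During a time interval of length $n$, a given disc of radius $n^{b/2}$ is completely covered by some particle with probability about $\lambda n^{1-b^2/(1-b)}$. The target needs $n^{b/2}$ such intervals to leave the disc. One therefore expects a threshold where $\lambda n\max_b n^{b/2-b^2/(1-b)}\approx1$, and calculus gives, for $a>0$,
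\begin{equation}\label{eq:var}
\max_{0<b<a}\Big(\frac b2-\frac{b^2}{a-b}\Big)=a(\gamma-1).
\end{equation}
Most of the paper shows that there is no cheaper way to block the target.

\begin{remark}\label{rem:conv}
Simultaneous jumps of the target and a particle are not discussed in~\cite{SS}. They matter for upper bounds, because $\mathcal P_S$ allows arbitrarily fast oscillation on one edge, and with free exchanges a lone particle could never detect the target. Our lower bounds hold whether or not exchanges count as detection. Our upper bounds also hold in the other natural reading of the model, in which exchanges are free but the jumps of the target are at least $1/S$ apart.
\end{remark}

\begin{remark}
We do not identify the $S^{o(1)}$ factor for $d=2$, nor prove that $\ld(S)/S$ converges for $d\ge3$. We do not treat the Brownian version of the model.
\end{remark}

\medskip
\noindent{\bf Related work.} For targets that move independently of the particles, see~\cite{DGRS,PSSS}. Stauffer~\cite{St} proved that Brownian particles of high density detect even a clairvoyant target of unbounded speed. After~\cite{SS}, Baldasso and Teixeira~\cite{BT} showed that a target with long jumps can escape the one-dimensional exclusion process and related systems. Mart\'inez and Panizo~\cite{MP} obtained a phase transition in discrete time for adapted targets whose speed is bounded on average. These papers establish the existence of the phases. We know of no earlier determination of the dependence of the threshold on the speed.

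Several of our tools come from elsewhere. The cost of covering a disc, and the excursion count in Lemma~\ref{lem:cover}, are those of Dembo, Peres and Rosen~\cite{DPR}, building on~\cite{DPRZ}. Second moment arguments over unpredictable paths are due to Benjamini, Pemantle and Peres~\cite{BPP}; see also~\cite{HM}. They were applied to likelihood ratios of planted paths in~\cite{ACHZ}. Our truncation is modelled on fractional moment bounds for pinning models~\cite{To}. Moving ballistically in order to leave each particle behind is the idea of~\cite{SS}, and the coupling in Section~\ref{sec:upper} is a lattice form of the one in~\cite{PSSS}.

\section{Proof of Theorem~\ref{thm:main}}

Let $W$ be the sum, over all starting sites, of the law of the random walk $X$. This measure is stationary and reversible. The set $\Pi$ of particle paths is a Poisson process of intensity $\lambda W$. For $M,h_l\ge0$ with $M-1\in L^1(W)$, we have
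\begin{equation}\label{eq:poisson}
\E\Big[\prod_{\omega\in\Pi}M(\omega)\sum_{\substack{\omega_1,\dots,\omega_p\in\Pi\\ \text{distinct}}}\ \prod_{l=1}^ph_l(\omega_l)\Big]
=e^{\lambda\int(M-1)dW}\prod_{l=1}^p\lambda\int Mh_l\,dW
\end{equation}
for every $p\ge0$ (Mecke's formula). The transition probabilities satisfy $p_t(w)\le p_t(0)\asymp(1+t)^{-d/2}$, and
\begin{equation}\label{eq:tail}
\Pb\big(\max\nolimits_{s\le t}\|X_s-X_0\|\ge r\big)\le Ce^{-c\min(r^2/t,\,r)}.
\end{equation}
We write $B(z,r)$ for a closed ball. Constants $c,C$ may change from line to line.

Given $n$, the $i$th \emph{slab} is the time interval $T_i=[in,(i+1)n]$. A quantity is \emph{negligible} if it is $O(n^{-a})$ for every $a$. A \emph{route} is a sequence of sites $x=(x_i)$ with $\|x_{i+1}-x_i\|\le1$. It is \emph{vacant} if, for each $i$, no particle visits $x_i$ during $T_i$. If $n\ge2/S$, an infinite vacant route from the origin gives the undetected trajectory $g(t)=x_{\lfloor t/n\rfloor}$, which belongs to $\mathcal P_S$.

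\begin{proposition}\label{pro:cross}
Let $d=2$, $\varepsilon\in(0,1/100)$ and $\lambda=n^{-\gamma-\varepsilon}$. There is an integer $K$ such that the following holds as $n\to\infty$ through $K$th powers of integers. For some $L\in4\Z\cap[n^{1.01},2n^{1.01}]$, with probability tending to $1$, there is a route from $x_0=0$ to $x_L=(L/4,0)$ that is vacant in the slabs $T_0,\dots,T_{L-1}$.
\end{proposition}

\begin{proposition}\label{pro:upper}
Let $d=2$ and $\varepsilon\in(0,1)$. Then $\ld(S)\le2S^{\gamma-\varepsilon}$ for all small $S$.
\end{proposition}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
The case $d\ge3$ is treated in Section~\ref{sec:high}. For $d=2$, it remains to turn Proposition~\ref{pro:cross} into a lower bound.

To an oriented edge $e=(v,v')$ of $\Z_+^2$ with $\|v\|_1=j$, attach the block $Q_e=B(Lv/4,L)\times[jLn,(j+1)Ln]$. Call $e$ \emph{open} if a vacant route joins $Lv/4$ to $Lv'/4$ during this time interval. This event is decreasing, depends only on the particles visiting $Q_e$, and has probability $1-o(1)$.

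Measure the distance between edges, or blocks, by the $\ell_1$ distance between their initial vertices. Blocks at distance $h>20$ are at least $chL$ apart in space, and their times differ by at most $(h+1)Ln$. Since $L\ge n^{1.01}$, \eqref{eq:tail} shows that a walk started in one of them visits the other with probability at most $Ce^{-chn^{0.01}}$. Also, the paths visiting a given block have $W$-measure at most $n^C$.

Call a particle \emph{wild} if it visits two blocks at distance more than $40$. Let $A$ be a finite set of edges at mutual distances more than $40$. By the strong Markov property there is a negligible $\mu$ with the following property. The wild paths that visit exactly $m$ blocks of $A$ have measure at most $|A|\mu$ if $m=1$, and at most $|A|n^C\mu^{m-1}$ if $m\ge2$. Hence the number $N$ of pairs consisting of a wild particle and a block of $A$ that it visits satisfies $\E n^N\le2^{|A|}$.

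The remaining particles act independently on the blocks of $A$. Therefore
$$\Pb(\text{all edges of $A$ are closed})\le2^{|A|}n^{-|A|/2}+2^{|A|}\,o(1)^{|A|/2}.$$
Every finite set of edges contains such a set $A$ of proportional size. The usual contour argument then gives, for large $n$, an infinite open oriented path from the origin with positive probability. Taking for $n$ the least $K$th power above $2/S$, we get $\ld(S)\ge S^{\gamma+\varepsilon+o(1)}$.
\end{proof}

\section{Proof of Proposition~\ref{pro:cross}}

We first describe the argument. For each route $x$ we construct a density $Z_x$, with mean close to $1$, under which the particles avoid $x$. We then average $Z_x$ over an unpredictable random route and estimate the second moment.

To build $Z_x$, we reveal each particle on finer and finer time grids and follow its conditional expected time on the route, which we call thickness. The particle is left almost undisturbed until, at some mesh $n^b$, it is thick enough to cover a disc of radius $n^{b/2}$. From then on we condition its thickness to decrease. The grids do not depend on the route, so the conditionings for two routes interact only where the routes are close. Finally, one particle may return to the route many times. We treat its thickest visits jointly, and show that the others are too thin to matter.

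We now fix the parameters. Let $\alpha\le\varepsilon/10$ be the reciprocal of an integer, and set
$$\beta=\alpha/10,\qquad\delta=\beta^2/10,\qquad K=1/\delta,\qquad k_0=\beta/\delta.$$
Take an integer $J$ so large that $\vartheta:=1800/(J\beta)\le\alpha^2/10$. For each \emph{level} $k\in\{k_0,\dots,K\}$ put
$$b_k=k\delta,\qquad t_k=n^{b_k},\qquad R_k=\sqrt{t_k}\log^2n,\qquad\text{and let }\Lambda=e^{\sqrt{\log n}}.$$
Choose $L\in[n^{1.01},2n^{1.01}]$ divisible by $4n^\alpha$, and group the $L$ slabs into \emph{windows} of $n^\alpha$ consecutive slabs. Constants may depend on these parameters. All estimates are uniform in the routes.

\subsection*{Bridges}

The local limit theorem \cite[Section~2.5]{LL} gives
\begin{equation}\label{eq:lclt}
p_t(w)=\frac1{\pi t}\exp\Big(-\frac{\|w\|^2}t+O(t^{-1/5})\Big)\qquad\text{for large $t$ and }\|w\|\le t^{3/5}.
\end{equation}
In particular $\sigma_t:=\int_0^tp_s(0)\,ds=\frac1\pi\log t+O(1)$. We also use that
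\begin{equation}\label{eq:mono}
t\mapsto p_t(w)/p_t(0)\quad\text{is nondecreasing.}
\end{equation}
Indeed, $p_t(w)=e^{-t}I_{|w_1|}(t/2)I_{|w_2|}(t/2)$, and Bessel's equation gives $(t(I_m'I_0-I_mI_0'))'=m^2I_mI_0/t\ge0$.

Consider a bridge from $u$ to $v$ of duration $t=n^b$, where $b\in[\beta,1]$. Call it \emph{short} if $\|u-v\|\le\sqrt t\log n$, and \emph{near} if $\min(\|u\|,\|v\|)\le\sqrt t/\Lambda$. By \eqref{eq:lclt}, the law of a short bridge is at most $e^{2\log^2n}$ times the law of the free walk from $u$.

Let $m\le\log n$, and let the times $s_1<\dots<s_m$ cut $[0,t]$ into gaps $g_0,\dots,g_m\ge n^{\beta/2}$. For a short bridge and a finite set $A$,
\begin{equation}\label{eq:multi}
\Pb(X_{s_1},\dots,X_{s_m}\in A)\le\frac{2|A|^mt}{g_0\cdots g_m}+e^{-n^c}.
\end{equation}
To see this, discard by \eqref{eq:tail} the event that some increment $\Delta_j$ exceeds $g_j^{3/5}$. Then use \eqref{eq:lclt} and $\sum_j\|\Delta_j\|^2/g_j\ge\|v-u\|^2/t$.

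\begin{lemma}\label{lem:bridge}
Let $\ell$ be the time that a short bridge spends at $0$, and $f=\E\ell$. Fix $z>-1/b$ and put $s=\pi z/\log n$.
\begin{itemize}
\item[(a)] We have $f\le C\log n$ and $c\le\E e^{-s\ell}\le C$.
\item[(b)] If $\|u\|>\sqrt t\log^2n$, then $\Pb(\ell>0)$ is negligible.
\item[(c)] If $\|u\|\le\sqrt t\log^2n$ and the bridge is not near, then $f=o(\log n)$,
$$\Pb(\ell>0)\le(1+o(1))f/\sigma_t+O(1/n),$$
$$\log\E e^{-s\ell}=-\Big(\frac z{1+zb}+o(1)\Big)\frac{\pi f}{\log n}+O(1/n).$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_t$. For a bridge from $0$ to $v$ of duration $t'\le t$, the $m$th moment of the time at $0$ is
$$m!\int p_{g_0}(0)\cdots p_{g_{m-1}}(0)\,\frac{p_{g_m}(v)}{p_{t'}(v)}\,dg_0\cdots dg_{m-1},\qquad g_0+\dots+g_m=t'.$$
By \eqref{eq:mono}, replacing $v$ by $0$ can only increase this. The largest gap is at least $t'/(m+1)$, so its factor is then at most $C(m+1)p_{t'}(0)$. Integrating over the other gaps bounds the moment by $C(m+1)^2m!\,\sigma^m$. By the Markov property,
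\begin{equation}\label{eq:mom}
\E\ell^m\le C(m+1)^2m!\,\sigma^m,\qquad\E\ell^{m+1}\le C(m+1)^2(m+1)!\,f\sigma^m.
\end{equation}
Since $s\sigma\to zb>-1$, this and Jensen's inequality give (a). Part (b) follows from \eqref{eq:tail} and comparison with the free walk.

For (c), put $h=t/\Lambda^3$. The same comparison, applied from both ends, shows that a visit to $0$ outside $[h,t-h]$ has negligible probability. By \eqref{eq:mom}, ignoring such visits changes each fixed moment negligibly. Then \eqref{eq:multi} with $m=1$ gives $f\le C\log\Lambda$.

Given $X_r=0$, the probability that $X_{r+g}=0$ is $p_g(0)p_{t-r-g}(v)/p_{t-r}(v)$. If $t-r\ge h/2$ and $g\le t/\Lambda^7$, this is $(1+o(1))p_g(0)$ by \eqref{eq:lclt}, and these $g$ contribute $(1+o(1))\sigma$ to the integral over $g$. Larger $g$ with $r+g\le t-h$ contribute, by \eqref{eq:mono}, at most
$$\int_{t/\Lambda^7}^{t-r-h}\frac{C(t-r)}{g(t-r-g)}\,dg\le C\log\Lambda=o(\sigma).$$
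Stopping at the first visit to $0$ now gives the bound on $\Pb(\ell>0)$. Iterating gives, for each fixed $m$ and up to a negligible error,
$$\E\ell^{m+1}=(1+o(1))(m+1)!\,f\sigma^m.$$

If $f\ge1/n$, the size-biased law of $\ell/\sigma$ therefore converges to the law of a variable $G$ with density $re^{-r}$, $r>0$. The second bound in \eqref{eq:mom} provides uniform integrability when $z<0$. Since $\E[(1-e^{-aG})/G]=a/(1+a)$ for $a>-1$, we obtain
$$1-\E e^{-s\ell}=\frac f\sigma\Big(\frac{zb}{1+zb}+o(1)\Big).$$
If $f<1/n$, then \eqref{eq:mom} gives $|1-\E e^{-s\ell}|\le C/n$. This proves (c).
\end{proof}

\subsection*{Thickness}

Fix a route $x$. Cut a path $\omega$, on $[0,Ln]$, at the multiples of $t_k$. The pieces are its \emph{level-$k$ bridges}. Given the $\sigma$-algebra $\F_k$ generated by their endpoints, they are independent. Each has a \emph{parent} at level $k+1$ if $k<K$. Let $\F_{k_0-1}$ be generated by the whole path. For a bridge in the slab $T_i$ we take $x_i$ as the origin, both in the word ``near'' and in the definition of $\ell$ and $f$.

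A level-$k$ bridge is \emph{active} if it starts within $R_k$ of its origin and, when $k<K$, its parent is active. We say that $\omega$ is \emph{active in $T_i$} if its level-$K$ bridge there is active. The path is \emph{regular at level $k$} if:
\begin{itemize}
\item[(R1)] all active level-$k$ bridges, and all children of active level-$(k+1)$ bridges, are short;
\item[(R2)] at most $(\log n)^{8(K+1-k)}$ level-$k$ bridges are active;
\item[(R3)] at most $4^{K+1-k}(\log n)^{3/4}$ of these are near.
\end{itemize}
It is \emph{clear at level $k$} if no active level-$k$ bridge has an endpoint within $\sqrt{t_{k_0}}/\Lambda$ of its origin.

The \emph{thickness} of a set $\I$ of windows is
$$\Theta_k(\I)=\frac\pi{\log^2n}\sum f,$$
where the sum is over the active level-$k$ bridges in $\I$. Put $\Theta_k^*=\max_{|\I|\le J}\Theta_k(\I)$. Let $\ell_k(\I)$ be the total time that these bridges spend at their origins. If the path is regular at level $k$, Lemma~\ref{lem:bridge} gives, for fixed $z>-1/b_k$,
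\begin{equation}\label{eq:laplace}
\E\big[e^{-\pi z\ell_k(\I)/\log n}\,\big|\,\F_k\big]=n^{-(z/(1+zb_k)+o(1))\,\Theta_k(\I)+o(1)}.
\end{equation}
Here the near bridges contribute only a factor $n^{o(1)}$, by (R3) and part (a) of that lemma.

\begin{lemma}\label{lem:step}
Let $k_0\le k<K$. Condition on $\F_{k+1}$, and suppose that the path is regular and clear at level $k+1$.
\begin{itemize}
\item[(a)] At level $k$, it fails to be regular with negligible probability, and fails to be clear with probability $o(t_{k_0}/t_k)$.
\item[(b)] For fixed $0<\theta<\theta'$, if $\Theta_{k+1}(\I)\le\theta^2$, then
$$\Pb(\Theta_k(\I)>\theta'^2)\le n^{-(\theta'-\theta)^2/\delta+o(1)}.$$
\item[(c)] Suppose $\Theta_{k+1}(\I)\le(b_{k+1}+\beta)^2$. Let $E\in\F_k$ have probability $1-o(1)$ and depend only on bridges outside $\I$. Then, with probability at least $n^{-\delta-o(1)}$, the path is regular and clear at level $k$, $E$ occurs, and $\Theta_k(\I)\le(b_k+\beta)^2$.
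\end{itemize}
\end{lemma}

\begin{proof}
(a) The increment of a child of a short bridge has law $p_{t_k}(w)p_{t-t_k}(v-u-w)/p_t(v-u)$, with $t=t_{k+1}$. This is at most $2p_{t_k}(w)$ for $\|w\|\le R_k$, and larger increments have negligible probability. This gives (R1).

There are at most $P=(\log n)^{8(K-k)}$ active parents. Let $N_A$ count the multiples of $t_k$ interior to them at which the path is in $A$, relative to the origin of the bridge. Sum \eqref{eq:multi} over the times, again bounding the largest gap below by $t/(m+1)$. For $m\le\log n$ this yields, up to a negligible error,
\begin{equation}\label{eq:binom}
\E\binom{N_A}m\le\big(CP|A|\log n/t_k\big)^m.
\end{equation}
With $A=B(0,R_k)$ and $m=\lfloor\log n\rfloor$, we see that $\Pb(N_A\ge P\log^7n)$ is negligible. This gives (R2). With $A=B(0,\sqrt{t_k}/\Lambda)$ and $m=\lceil(\log n)^{3/4}\rceil$, we see that $\Pb(N_A\ge m)$ is negligible. Each near parent, and each time counted by $N_A$, accounts for at most two near children, so (R3) follows. Taking $A=B(0,\sqrt{t_{k_0}}/\Lambda)$ and $m=1$ gives the claim on clearness.

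(b) For $a\in(-1/\delta,1/b_k)$ put $z=a/(1-ab_k)$ and
$$\psi_j(a)=\E\big[e^{-\pi z\ell_{k+1}(\I)/\log n}\,\big|\,\F_j\big],\qquad\varphi(a)=\frac a{1+a\delta}.$$
Write $\Theta=\Theta_{k+1}(\I)$. By \eqref{eq:laplace}, $\psi_{k+1}(a)=n^{-\Theta\varphi(a)+o(1)}$. On regularity at level $k$, \eqref{eq:laplace} and Lemma~\ref{lem:bridge}(b) give
\begin{equation}\label{eq:psi}
\psi_k(a)=n^{-(a+o(1))\Theta_k(\I)+o(1)}\quad\text{if }a>0,
\end{equation}
and the same with ``$\ge$'' if $a<0$. Since $\E[\psi_k\mid\F_{k+1}]=\psi_{k+1}$, Markov's inequality with $a=-(1-\theta/\theta')/\delta$ proves (b).

(c) Fix $a\in(1/(b_k+\beta),1/b_k)$. Let $\mathbf Q$ have density $e^{-\pi z\ell_{k+1}(\I)/\log n}/\psi_{k+1}(a)$. Under $\mathbf Q$ the parents remain independent, and those outside $\I$ keep their law. Each of the others has bounded density, by Lemma~\ref{lem:bridge}(a), and the total density is at most $n^C$. So regularity and $E$ have $\mathbf Q$-probability $1-o(1)$. The same is true of clearness, whose failure was bounded by a sum over single parents.

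Put $\bar\Theta=\Theta\varphi'(a)=\Theta/(1+a\delta)^2$ and fix $\zeta>0$. For $0<a'<a$, \eqref{eq:psi} gives
$$\mathbf Q\big(\text{regular},\ \Theta_k(\I)>\bar\Theta+\zeta\big)\le n^{-(a-a')(\bar\Theta+\zeta)+\Theta(\varphi(a)-\varphi(a'))+o(1)}.$$
This tends to $0$ if $a'$ is close to $a$. Taking $a'>a$ handles $\Theta_k(\I)<\bar\Theta-\zeta$ in the same way.

Our choice of $a$ ensures that $\bar\Theta+\zeta\le(b_k+\beta)^2$ for small $\zeta$. On $\F_k$ the density of $\mathbf Q$ is $\psi_k/\psi_{k+1}$. So the probability in (c) is at least
$$n^{-\Theta\varphi(a)+a(\bar\Theta-\zeta)-o(1)}=n^{-\Theta\delta a^2/(1+a\delta)^2-a\zeta-o(1)}.$$
Use $\Theta\le(b_k+\beta+\delta)^2$, and let $\zeta\downarrow0$ and then $a\downarrow1/(b_k+\beta)$.
\end{proof}

\begin{lemma}\label{lem:cost}
Let $x,y$ be routes, possibly equal, and fix $i$ and $k$. Consider the paths that are active in $T_i$ for $x$ and that, for $y$, are regular at level $k$ with $\Theta_k^*\ge b_k^2$. Their $W$-measure is at most $n^{1-b_k^2/(1+\alpha-b_k)+o(1)}$.
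\end{lemma}

\begin{proof}
There are $n^{1+o(1)}$ choices for $\omega(in)$. Given it, the past and the future are independent walks. Let $\ell(I)$ be the time spent on $y$ in the window $I$, and let $s=\pi z/\log n$ with $0<z<1/(1+\alpha)$. Suppose a walk starts anywhere, with $g$ full windows between its starting time and $I$. Expanding the exponential and using $p_t(w)\le p_t(0)$,
$$\E\big[e^{s\ell(I)}-1\big]\le\frac{s\,\E\ell(I)}{1-s\sigma_{n^{1+\alpha}}}\le\frac C{1+g}.$$
Moreover,
$$\max_{|\I|\le J}\prod_{I\in\I}e^{s\ell(I)}\le\sum_{|\I|\le J}\ \prod_{I\in\I}\big(e^{s\ell(I)}-1\big).$$
Apply the Markov property to the past and the future separately. It shows that the left side has expectation at most $(C\log n)^{2J}$. On the event in the lemma, its conditional expectation given $\F_k$ is at least $n^{b_k^2z/(1-zb_k)-o(1)}$, by \eqref{eq:laplace}. Apply Markov's inequality and let $z\uparrow1/(1+\alpha)$.
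\end{proof}

\subsection*{Making a route vacant}

Let $G_K$ be the event that the path is regular and clear at level $K$ and that $\Theta_K^*<1$. We claim that
\begin{equation}\label{eq:top}
\lambda W(G_K^c)=o(1).
\end{equation}
Non-clear paths contribute at most $C\lambda Ln^\beta=o(1)$. For the other conditions, sum over a slab in which the path is active and over its starting position there. Irregular paths contribute negligibly, because \eqref{eq:binom}, with $P=1$, holds for the free walk by the Markov property. Paths with $\Theta_K^*\ge1$ contribute at most $\lambda Ln^{1-1/\alpha+o(1)}$ by Lemma~\ref{lem:cost}.

Let $\kappa=\kappa_x(\omega)$ be the largest level $k$ with $\Theta_k^*\ge b_k^2$, and put $\kappa=k_0$ if there is none. Let $\I^*$ consist of the $J$ thickest windows at level $\kappa$, with ties broken by a fixed rule. For $k_0\le k<K$, let $G_k$ be the event that the path is regular and clear at level $k$ and that
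\begin{align}
&\Theta_k^*\le(b_k+\beta)^2&&\text{if }\kappa\le k,\notag\\
&\Theta_k(\I^*)\le(b_k+\beta)^2\ \text{ and }\ \Theta_k(\{I\})\le(3-b_k)^2/J\ \ \forall I\notin\I^*&&\text{if }\kappa>k.\label{eq:barrier}
\end{align}
The event $\{\kappa>k\}$, and on it the set $\I^*$, are determined by $\F_{k+1}$. On $G_\kappa$, the inequalities in \eqref{eq:barrier} also hold for $k=\kappa$, since each $I\notin\I^*$ then has thickness at most $\Theta_\kappa(\I^*)/J\le4/J$. Finally, let $G_{k_0-1}$ be the event that no active level-$k_0$ bridge visits its origin. Define
$$U_k=\frac{\one_{G_k}}{\Pb(G_k\mid\F_{k+1})},\qquad M_x=\one_{G_K}\prod_{k=k_0-1}^{K-1}U_k,\qquad Z_x=\prod_{\omega\in\Pi}M_x(\omega),$$
where $U_k=0$ if one of $G_K,\dots,G_{k+1}$ fails.

For $k\ge k_0$ and large $n$, we have
\begin{equation}\label{eq:gamma}
U_k\le\Gamma_k:=\begin{cases}1+t_{k_0}/t_k&\text{if }\kappa\le k,\\ n^{\delta(1+\beta)}&\text{if }\kappa>k.\end{cases}
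\end{equation}
The first case follows from Lemma~\ref{lem:step}(a),(b). Indeed, $\Theta_{k+1}^*<b_{k+1}^2$ and $(\beta-\delta)^2/\delta>2$, and by (R2) only $n^{o(1)}$ sets of windows need to be considered. The second case follows from Lemma~\ref{lem:step}(c), with $E$ the condition on the windows outside $\I^*$. By part (b), $E$ fails with probability at most $n^{-\delta/J+o(1)}$.

On $G_{k_0}$, no active level-$k_0$ bridge is near. So by Lemma~\ref{lem:bridge}(c), any collection of these bridges with total thickness $\Theta$ satisfies
\begin{equation}\label{eq:last}
\prod\Pb(\ell=0)^{-1}\le2n^{2\Theta/\beta}.
\end{equation}
Thus all the denominators are positive, and $\E[M_x\mid\F_K]=\one_{G_K}$. By \eqref{eq:poisson} and \eqref{eq:top}, $\E Z_x=1-o(1)$.

We next compare two routes $x$ and $y$. A bridge is \emph{common} if it is active for both. Let $D(\omega)$ be the number of windows containing a common level-$k_0$ bridge of $\omega$. Write $\chi_i(\omega)$ for the indicator that $\omega$ is active in $T_i$ for $x$, and put
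$$w_j(\omega)=n^{b_{\kappa_x(\omega)}-b_j+\alpha}.$$

\begin{lemma}\label{lem:pair}
We can write $M_xM_y=\hat M\rho$, where $\int(\hat M-1)\,dW\le0$ and, on $\{\hat M>0\}$,
\begin{equation}\label{eq:rho}
\rho\le n^{18D(\omega)/(J\beta)}\Big(1+\sum_{i,j}\chi_iw_j\,\one\{\|x_i-y_i\|\le2R_j\}\Big).
\end{equation}
Moreover, for each slab $i$ and level $j$,
\begin{equation}\label{eq:mu}
\lambda\int\hat M\chi_i\sqrt{w_j}\,dW\le\mu_j:=n^{-\varepsilon+3\alpha/2-b_j/2}.
\end{equation}
The same bound holds with $M_x$ in place of $\hat M$.
\end{lemma}

\begin{proof}
Given $\F_{k+1}$, the factor $U_k^x$ depends only on the level-$(k+1)$ bridges that are active for $x$, and likewise for $y$. If no such bridge is common, the two factors are conditionally independent, and we set $\rho_k=1$. Otherwise, for $k\ge k_0$, we set $\rho_k=\Gamma_k^x$. For $k=k_0-1$, we let $\rho_k$ be the product in \eqref{eq:last}, for $x$, over the common bridges. (If an earlier event $G$ has failed, take $\rho_k=1$.) In every case
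$$\E[U_k^xU_k^y/\rho_k\mid\F_{k+1}]\le1.$$
Put $\rho=\prod_k\rho_k$ and $\hat M=M_xM_y/\rho$. Then $\E[\hat M\mid\F_K]\le1$, and $\hat M=1$ for paths that are never active for either route. This proves the first claim.

If no bridge is common, then $\rho=1$. Otherwise let $j$ be the lowest level of a common bridge, and let $T_i$ be its slab. Then $\chi_i=1$, $\|x_i-y_i\|\le2R_j$, and $\rho=\prod_{k\ge j-1}\rho_k$. Write $\kappa=\kappa_x$. There are three cases.
\begin{itemize}
\item If $j>k_0$ and $\kappa<j$, then \eqref{eq:gamma} gives $\rho\le1+Cn^{\beta-b_j+\delta}\le1+w_j$.
\item If $j>k_0$ and $\kappa\ge j$, it gives $\rho\le Cn^{(b_\kappa-b_j+\delta)(1+\beta)}\le w_j$.
\item If $j=k_0$, then \eqref{eq:barrier} and \eqref{eq:last} give $\rho_{k_0-1}\le2n^{8\beta+18D(\omega)/(J\beta)}$. The other factors have product at most $Cn^{b_\kappa-b_j+\beta}$.
\end{itemize}
As $\alpha=10\beta$, this proves \eqref{eq:rho}.

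For \eqref{eq:mu}, split according to the value $k$ of $\max(\kappa_x,\kappa_y)$. The factors $U_{k'}^x$ and $U_{k'}^y$ with $k'\ge k$ are at most $2$. The remaining factors of $\hat M$ have a product with conditional mean at most $1$ given $\F_k$. For $k>k_0$ we may therefore apply Lemma~\ref{lem:cost}, and for $k=k_0$ we use $\int\chi_i\,dW=n^{1+o(1)}$. By \eqref{eq:var},
$$\lambda\int\hat M\chi_i\,n^{b_{\kappa_x}/2}\,dW\le\lambda n^{1+(1+\alpha)(\gamma-1)+o(1)}\le n^{-\varepsilon+\alpha}.$$
The argument for $M_x$ is the same.
\end{proof}

\subsection*{The second moment}

We now define a law $\nu$ on routes from $0$ to $(L/4,0)$. Let $\xi_{j,m}$ be independent and uniform on $[-1,1]^2$, and for $s\in[0,L]$ set
$$Y(s)=(s/4,0)+\frac1{100\log n}\sum_{j\ge0}\ \sum_{m\ge1:\,(m+1)2^j\le L}2^j\,\xi_{j,m}\,\big(1-|2^{-j}s-m|\big)_+.$$
Each coordinate of $Y$ is $\frac12$-Lipschitz. Let $\nu$ be the law of
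$$y_i=\big(\lfloor Y_1(2\lfloor i/2\rfloor)\rfloor,\ \lfloor Y_2(2\lceil i/2\rceil)\rfloor\big).$$
This is a route, and $\|y_i-Y(i)\|\le3$.

Fix $x$. For slabs $\mathbf i=(i_1\le\dots\le i_p)$ and levels $\mathbf j=(j_1,\dots,j_p)$, let $A_{\mathbf i,\mathbf j}$ be the set of $y$ with $\|x_{i_l}-y_{i_l}\|\le2R_{j_l}$ for every $l$. Put $i_0=0$ and $\Delta_l=\min(i_l-i_{l-1},L-i_l)$. Then
\begin{equation}\label{eq:unpred}
\nu(A_{\mathbf i,\mathbf j})\le V_{\mathbf i,\mathbf j}:=\prod_{l=1}^p\min\Big(1,\frac{R_{j_l}\log^2n}{\Delta_l}\Big)^2.
\end{equation}
Indeed, if $\Delta_l\ge4$, one of the tent functions in $Y$ has $2^j\in(\Delta_l/4,\Delta_l/2]$, is supported in $[i_{l-1},L]$, and is at least $1/2$ at $i_l$. Given the coefficients of all other tents, $Y$ is known on $[0,i_{l-1}]$, while $Y(i_l)$ is uniform on a square of side at least $c\Delta_l/\log n$. Apply this successively to the events $\|x_{i_l}-Y(i_l)\|\le3R_{j_l}$, for $l=p,\dots,1$.

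We record two consequences. First, summing one factor of $V^{1/2-\alpha}$ over $i_l$ gives at most $L^{2\alpha}n^{b_{j_l}/2+o(1)}$. Hence
\begin{equation}\label{eq:sum}
\sum_{p\ge1}\sum_{\mathbf i,\mathbf j}V_{\mathbf i,\mathbf j}^{1/2-\alpha}\prod_l\mu_{j_l}\le\sum_{p\ge1}n^{(-\varepsilon+4\alpha)p}\le n^{-\varepsilon/2}.
\end{equation}

Second, let $D(x,y)$ be the number of windows containing a slab $T_i$ with $\|x_i-y_i\|\le2R_{k_0}$. If $D(x,y)\ge2m+2$, discard the first and last windows of $[0,Ln]$ and keep one parity class. This leaves $m$ such slabs with all $\Delta_l\ge n^\alpha$. By \eqref{eq:unpred}, the $\nu$-probability of this is at most $(n^{\beta-\alpha+o(1)})^m\le n^{-\alpha m/2}$. Since $\vartheta/\alpha\le\alpha/10$, we get $\int n^{\vartheta D(x,y)/\alpha}\,\nu(dy)\le2n^{3\vartheta/\alpha}$. H\"older's inequality then gives
\begin{equation}\label{eq:holder}
\int_{A_{\mathbf i,\mathbf j}}n^{\vartheta D(x,y)}\,\nu(dy)\le2n^{3\vartheta}V_{\mathbf i,\mathbf j}^{1-\alpha}.
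\end{equation}

Let $\mathcal E_x$ be the event that both of the following hold:
\begin{itemize}
\item[(E1)] in each window at most $100$ particles are active for $x$;
\item[(E2)] $V_{\mathbf i,\mathbf j}\prod_l\chi_{i_l}(\omega_l)w_{j_l}(\omega_l)\le1$ for all $p\ge1$, all $\mathbf i,\mathbf j$, and all distinct $\omega_1,\dots,\omega_p\in\Pi$.
\end{itemize}
Set $Z=\int Z_x\one_{\mathcal E_x}\,\nu(dx)$.

Condition (E1) depends only on the level-$K$ endpoints, given which $Z_x$ has mean at most $1$. It fails with probability at most $L(\lambda n^{1+\alpha+o(1)})^{100}=o(1)$. The indicator that (E2) fails is at most the sum of the square roots of the left sides in (E2). By \eqref{eq:poisson}, \eqref{eq:mu} and \eqref{eq:sum}, this sum has expectation $o(1)$ when weighted by $Z_x$. Therefore
$$\E Z=1-o(1).$$

Now multiply \eqref{eq:rho} over all particles. On (E1) we have $\sum_\omega D(\omega)\le100D(x,y)$. If this sum is positive, the expansion of the product contains a term with one factor $w_{k_0}\ge1$. Consequently
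$$\prod_{\omega\in\Pi}\rho(\omega)\le1+2n^{\vartheta D(x,y)}\sum_{p\ge1}\sum_{\mathbf i,\mathbf j}\one\{y\in A_{\mathbf i,\mathbf j}\}\sum_{\substack{\omega_1,\dots,\omega_p\\ \text{distinct}}}\ \prod_l\chi_{i_l}(\omega_l)w_{j_l}(\omega_l).$$
On (E2), the last product is at most $V_{\mathbf i,\mathbf j}^{-1/2}$ times its square root. So \eqref{eq:poisson} and Lemma~\ref{lem:pair} give
$$\E[Z_x\one_{\mathcal E_x}Z_y]\le1+2n^{\vartheta D(x,y)}\sum_{p\ge1}\sum_{\mathbf i,\mathbf j}\one\{y\in A_{\mathbf i,\mathbf j}\}\,V_{\mathbf i,\mathbf j}^{-1/2}\prod_l\mu_{j_l}.$$
Integrating with \eqref{eq:holder} and \eqref{eq:sum}, we find
$$\E Z^2\le1+4n^{3\vartheta-\varepsilon/2}=1+o(1).$$
Hence $\Pb(Z>0)\ge(\E Z)^2/\E Z^2\to1$.

If $Z>0$, then $Z_x>0$ for some route $x$. A particle can then visit $x_i$ during $T_i$ only within a bridge, of some level $k$, that starts more than $R_k$ from $x_i$. By \eqref{eq:tail}, there is negligible probability that any particle visiting $B(0,L)$ before time $Ln$ moves that far within a level-$k$ bridge. Outside this event, which does not depend on $x$, the route $x$ is vacant. This proves Proposition~\ref{pro:cross}.\qed

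\section{Proof of Proposition~\ref{pro:upper}}\label{sec:upper}

Let $n=1/S$. During one slab the target stays within a single edge. Say that a particle \emph{sweeps} an edge if it crosses it at least twice in the interior of the slab. A particle that sweeps the target's edge detects the target, under either convention of Remark~\ref{rem:conv}.

Let $b=1-\sqrt{2/3}$, which is the maximizer in \eqref{eq:var} for $a=1$, and let $r=\lceil n^{b/2}\rceil$.

\begin{lemma}\label{lem:cover}
The paths that sweep every edge of $B(0,10r)$ in a given slab have $W$-measure at least $n^{1-b^2/(1-b)-o(1)}$.
\end{lemma}

\begin{proof}
Put $r_1=r\log n$, $r_2=r\log^2n$, $r_3=\sqrt n/\log^2n$ and $u=\log\log n/\log n$. We use the standard hitting estimates that follow from the asymptotics of the potential kernel \cite[Chapters~4 and~6]{LL}.
\begin{itemize}
\item From anywhere in $B(0,r_3/2)$, the walk reaches $B(0,r_1)$ before leaving $B(0,r_3)$ with probability at least $c/\log n$.
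\item From distance $r_2+O(1)$, it does so with probability $1-(2+o(1))u/(1-b)$.
\item From distance $r_1+O(1)$, it hits a given site of $B(0,10r)$ before leaving $B(0,r_2)$ with probability $(2+o(1))u/b$.
\end{itemize}
In the last case, the walk then crosses a given edge at that site twice before leaving, with probability $1-o(1)$.

Fix $\eta>0$ and let $N=\lceil(1+\eta)b^2\log n/(2u)\rceil$. Start in $B(0,r_3/2)\setminus B(0,r_2)$. The walk makes $N$ excursions from $B(0,r_1)$ to the outside of $B(0,r_2)$, before leaving $B(0,r_3)$, with probability $n^{-(1+\eta)b^2/(1-b)+o(1)}$. Requiring in addition that none of them crosses a given edge twice multiplies this by at most $n^{-(1+\eta)b+o(1)}$. There are only $O(n^b)$ edges. Finally, staying in $B(0,r_3)$ for time $n$ has negligible probability. Sum over the $n^{1-o(1)}$ starting sites and let $\eta\downarrow0$.
\end{proof}

Let $q(t,\lambda)$ be the probability that some trajectory of speed $S$, starting anywhere in $B(0,t)$, is undetected up to time $t$. Put $\lambda_0=n^{-\gamma+\varepsilon}$ and $t_0=2\lceil n^{20}\rceil$. We first show that $q(t_0,\lambda_0)\to0$ as $n\to\infty$.

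Group the $H=\lfloor t_0/n\rfloor$ slabs into epochs of $r$ slabs. At the start of each epoch, record a point $z\in r\Z^2$ within distance $r$ of the target. There are at most $Ct_0^2C^{H/r}$ possible records, and throughout the epoch the target's edge lies in $B(z,10r)$.

Fix a record, and let $N(\omega)$ be the number of slabs in which $\omega$ sweeps every edge of the recorded disc. By Lemma~\ref{lem:cover}, $\int N\,dW\ge Hn^{1-b^2/(1-b)-o(1)}$. A walk that visits the disc during a slab is, with probability at least $1/2$, within $C\sqrt n$ of its center at the end of that slab. So a walk started anywhere visits the recorded disc $g$ slabs later with probability at most $C/(1+g)$. It follows that $\int N^2dW\le C\log n\int N\,dW$. By Cauchy--Schwarz and \eqref{eq:var},
$$\lambda_0W(N>0)\ge n^{\varepsilon-o(1)}H/r.$$
Thus $q(t_0,\lambda_0)\le Ct_0^2C^{H/r}\exp(-n^{\varepsilon-o(1)}H/r)\to0$.

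To reach infinite times, we prove that for even $t\ge t_0$, $\lambda\in[\lambda_0,2\lambda_0]$, $\eta=t^{-1/8}$ and $\lambda^+=\lambda/(1-3\eta)$,
\begin{equation}\label{eq:rec}
q(t^2,\lambda^+)\le Ct^2\big(Cq(t,\lambda)+Ce^{-t^c}\big)^{t/2}+e^{-t^c},
\end{equation}
with absolute constants.

Work at intensity $\lambda^+$, and tile the plane by squares of side $h=\lceil t^{1/4}\rceil$. Call a time \emph{dense} if each square meeting $B(0,10t^2)$ holds at least $(1-\eta)\lambda^+h^2$ particles. Since $\eta^2\lambda h^2\ge t^{1/8}$, all the times $2jt$ with $j<t/2$ are dense, except with probability $e^{-t^c}$.

Condition on the past at a dense time $2jt$, and take an independent Poisson process of intensity $(1-2\eta)\lambda^+$ on these squares. Except with probability $e^{-t^c}$, its points can be matched to distinct particles in their own squares. Define
$$\tilde p(w)=\one\{\|w\|\le t^{0.55}\}\min_{\|w'\|_\infty\le h}p_t(w+w').$$
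By \eqref{eq:lclt}, $\tilde p$ has total mass at least $1-\eta$. The law after time $t$ of a particle matched to the point $v$ dominates $\tilde p(\cdot-v)$. So, except with probability $e^{-t^c}$, the particles at time $(2j+1)t$ contain a Poisson process of intensity $\lambda$ on $B(0,9t^2)$ that is independent of the past up to time $2jt$.

Now record, at each time $(2j+1)t$, a point $z_j\in t\Z^2$ within distance $t$ of the target. There are at most $Ct^2C^{t/2}$ records. Fix one. Given the past at the dense time $2jt$, some trajectory starting in $B(z_j,t)$ survives $[(2j+1)t,(2j+2)t]$ with probability at most $q(t,\lambda)+Ce^{-t^c}$. Here we used that Poisson particles starting outside $B(z_j,4t)$ matter only with probability $e^{-ct}$, by \eqref{eq:tail}. Multiplying over $j$ proves \eqref{eq:rec}.

For large $n$, iterate \eqref{eq:rec} from $(t_0,\lambda_0)$. The intensities stay below $2\lambda_0$, and the probabilities tend to $0$. Hence every trajectory is almost surely detected at intensity $2\lambda_0$.\qed

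\section{Random walks on $\Z^d$, $d\ge3$}\label{sec:high}

We finish by proving the second part of Theorem~\ref{thm:main}. Transience allows us to work at a single scale.

\begin{proof}[{\bf Upper bound}]
Let $n=1/S\ge1$. There are at most $C^H$ possibilities for the sequence of edges containing the target in the first $H$ slabs. Fix one. Let $N(\omega)$ count the crossings of the current edge that are reversed by the next jump of $\omega$, within the same slab. By stationarity, $\int N\,dW\ge cHn$. From any space-time point, the expected number of later crossings of the current edge is at most $C\int_0^\infty p_s(0)\,ds<\infty$. So $\int N^2dW\le C\int N\,dW$, and $W(N>0)\ge cHn$.

A particle with $N>0$ sweeps the target's edge. The target thus survives $H$ slabs with probability at most $C^He^{-c\lambda Hn}$. This tends to $0$ when $\lambda$ exceeds a constant multiple of $S$.
\end{proof}

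\begin{proof}[{\bf Lower bound}]
For a route $x$ from the origin, write $x(t)=x_{\lfloor t/n\rfloor}$. An \emph{$x$-excursion} of a path begins when it comes within distance $r$ of $x(t)$, and ends when it is next at distance at least $R$. It is \emph{successful} if it lasts at most $n$ and stays at distance at least $2$ from $x(t)$. We discard the particles starting in $B(0,r)$, of which there are none with positive probability.

Choose constants $r$, then $R$, then $n_0$ large, and let $n\ge n_0$. The route makes at most one step in time $n$. So the Green function bound shows that each excursion is successful with probability at least $1/2$, given the past at its start. Also, a walk at distance at least $R$ from the route comes within $r$ of it again with probability at most
$$C(r/R)^{d-2}+Cr^d\int_n^\infty s^{-d/2}\,ds\le1/100.$$
The same holds backwards in time. Consequently, given the position of the path at any one time, the number $N_x$ of $x$-excursions satisfies $\E16^{N_x}\le C$.

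Give each excursion the weight $\one\{\text{success}\}/\Pb(\text{success}\mid\text{past at its start})$, which is at most $2$. Let $M_x(\omega)$ be the product of the weights of the excursions that begin by time $Hn$, and let $Z_x=\prod_{\omega\in\Pi}M_x(\omega)$. Then $\E Z_x=1$. If $Z_x>0$, then $x$ is vacant in the first $H$ slabs.

Let $y$ be a second route. Call $T_i$ \emph{shared} if $\|x_j-y_j\|\le2R$ for some $j\in\{i,i+1\}$. Let $N'$ count the $x$-excursions that begin in shared slabs, and obtain $\hat M$ from $M_xM_y$ by deleting their weights. Stop each excursion after time $n$ at the latest, when its weight is known. The excursions that remain in $\hat M$ then occupy disjoint time intervals. So $\hat M$ is the terminal value of a martingale with mean $1$, dominated by $2^{N_x+N_y}$. Therefore
$$\int(M_xM_y-1)\,dW\le\int\hat M(2^{N'}-1)\,dW\le\int2^{N_x+N_y}\one\{N'\ge1\}\,dW.$$

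Cut the shared slabs into intervals of length $1$. If $N'\ge1$, the path comes within $r$ of $x$ during one of them. Sum over its position at the start of that interval, and use Cauchy--Schwarz and \eqref{eq:tail}. Each interval then contributes at most $C$ to the last integral. By \eqref{eq:poisson},
$$\E[Z_xZ_y]\le\exp\big(C\lambda n\,\#\{j\colon\|x_j-y_j\|\le2R\}\big).$$

Let $\nu$ be the law of discrete-time simple random walk on $\Z^d$. For independent $x,y$ with law $\nu$, the count in the exponent has an exponential tail, by transience. So if $\lambda n$ is below a suitable constant, $Z=\int Z_x\,\nu(dx)$ has mean $1$ and a second moment bounded uniformly in $H$. Then $\Pb(Z>0)\ge c$ for every $H$, and by compactness an infinite vacant route exists with positive probability. Taking $n=\max(n_0,\lceil2/S\rceil)$ gives $\ld(S)\ge cS$ for $S\le1$.
\end{proof}

\end{document}
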